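# Exact Critical Temperature of Embedded Fully-Connected Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sherrington–Kirkpatrick model on $N$ spins is embedded in a Chimera graph by ferromagnetic chains of strength $J_F$. We obtain the spin-glass transition line of the embedded problem in closed form and prove that the transition is of third order. For $J_F$ of order $\sqrt N$ or larger, the critical temperature is asymptotic to $\min\{\sqrt N,\,2J_F/\ln N\}$. The customary choice $J_F\propto\sqrt N$ therefore leaves the embedded problem paramagnetic at every temperature comparable to the logical critical temperature. That temperature is recovered only when $J_F$ reaches $\frac12\sqrt N\ln N$. No embedding with tree-shaped chains on a two-dimensional chip removes the logarithm.

---

Many hard optimization problems are Ising models on dense graphs, while annealing hardware is sparse. The usual remedy is minor embedding, in which each logical spin becomes a chain of qubits held together by a ferromagnetic coupling $J_F$ [2]. Weak chains break, and strong chains use up the energy range of the device. The standard test of this trade-off is the Sherrington–Kirkpatrick model (SKM) [3], whose critical temperature is $\sqrt N$ in units of its couplings.

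Venturelli *et al.* [1] found that the best $J_F$ on a D-Wave Two grows roughly as $\sqrt N$, and linked this to the appearance of a spin-glass temperature $T_{\rm SG}$ in the embedded problem. Their simulations with $N\le60$ showed Binder-ratio crossings at fixed $\alpha_F=J_F/\sqrt N$ and were compatible with the SKM exponent $\kappa=3$, in contrast with native Chimera spin glasses [4]. They proposed $J_F\sim\sqrt N$, leaving logarithmic corrections open. The $\sqrt N$ rule was later supported by an estimate of the torque on a chain [5]. Marshall *et al.* showed that thermally broken chains distort Boltzmann sampling [6]. Shirai *et al.* proposed a chain strength logarithmic in the chain length, by matching that length to the correlation length of an isolated chain [7]. To our knowledge, neither the location nor the order of the transition has been established.

In this work we determine both, with complete proofs in the Supplemental Material (SM).

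In the triangular embedding of Ref. [1], each logical spin is a path of $L=N/4+1$ qubits, and the classical energy is

$$
\mathcal E(\sigma)=-J_F\sum_{i=1}^N\sum_{x=1}^{L-1}\sigma_{i,x}\sigma_{i,x+1}-\sum_{i<j}J_{ij}\,\sigma_{i,x_{ij}}\sigma_{j,x_{ji}} . \tag{1}
$$

Chain $i$ meets chain $j$ at position $x_{ij}\in\{\lceil j/4\rceil,\lceil j/4\rceil+1\}$, so $|x_{ij}-jL/N|\le2$. The $J_{ij}$ are independent, and either all uniform on $\{\pm1\}$ or all standard Gaussian. For the partition function $Z$ at temperature $T$, set

$$
\Delta=\ln \mathbb E Z-\mathbb E\ln Z\ge0,\qquad \beta=\frac{\sqrt N}{T},\qquad \theta=\tanh\frac{J_F}{T},\qquad \lambda=-L\ln\theta . \tag{2}
$$

The parameter $\lambda$ is the length of a chain divided by its correlation length.

The annealed term $\ln\mathbb EZ$ is that of decoupled chains plus an explicit smooth term, so any transition appears in the gap $\Delta$. For Gaussian couplings, integration by parts gives

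$$
\Delta=\frac{N-1}{4}\int_0^{\beta^2}Q(b)\,db . \tag{3}
$$

Here $Q(b)$ is the average over $i<j$ of $\mathbb E\langle\sigma_{i,x_{ij}}\sigma_{j,x_{ji}}\rangle^2$, evaluated at $\beta^2=b$ and fixed $\theta$. Thus $\Delta$ is the integrated Edwards–Anderson bond order parameter. In the logical SKM, $\Delta$ is bounded for $\beta<1$ and of order $N$ for $\beta>1$ [8].

Two replicas of a chain have overlap correlations $e^{-2\lambda|s-s'|}$, where $s,s'\in[0,1]$ are rescaled positions. The largest eigenvalue of this kernel is

$$
\rho(\lambda)=\frac{\sin\omega}{\omega},\qquad\text{where}\quad \omega\tan\frac\omega2=2\lambda,\quad 0<\omega<\pi . \tag{4}
$$

Our main result is that the transition occurs exactly at $\beta^2\rho=1$.

**Theorem 1.** *Let $\varepsilon=\beta^2\rho(\lambda)-1$ and $\varepsilon_+=\max(\varepsilon,0)$. There are absolute constants $c,C>0$ such that, whenever $\lambda\le N^{1/32}$ and $\varepsilon\le1$,*

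$$
c\,\varepsilon_+^3-CN^{-1/32}\;\le\;\frac{\rho\,\Delta}{N}\;\le\;8\,\varepsilon_+^3+CN^{-1/32}. \tag{5}
$$

*For $\varepsilon>1$, the lower bound holds with $\varepsilon$ replaced by $1$.*

The singular part of the free energy is therefore cubic, uniformly along the transition line. This gives $2-\alpha=3$, where $\alpha$ is the specific-heat exponent, and $2-\alpha$ is the exponent called $\kappa$ in Ref. [1]. By Eq. (3), the average of $Q$ between the critical coupling and $\beta^2$ is of order $\varepsilon^2$ for large $N$, as in the SKM.

The critical temperature $T_{\rm SG}$ is the unique solution of

$$
T_{\rm SG}^2=N\,\frac{\sin\omega}{\omega},\qquad \frac\omega2\tan\frac\omega2=L\,\ln\coth\frac{J_F}{T_{\rm SG}} . \tag{6}
$$

The condition on $\lambda$ in Theorem 1 holds on this line, for large $N$, whenever $J_F$ is at least of order $\sqrt N$.

**Corollary.** *(i) Let $J_F\ge\alpha_F\sqrt N$, with $\alpha_F>0$ fixed, and fix $\eta\in(0,1)$. For large $N$, $\Delta=O(\ln^4N)$ if $T\ge(1+\eta)T_{\rm SG}$, and $\Delta\ge c_\eta N$ if $T\le(1-\eta)T_{\rm SG}$. Moreover,*

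$$
T_{\rm SG}=(1+o(1))\min\Big\{\sqrt N,\ \frac{2J_F}{\ln N}\Big\}. \tag{7}
$$

*(ii) Fix $\beta>1$ and let $\omega\in(0,\pi)$ solve $\sin\omega/\omega=\beta^{-2}$. Put*

$$
D=\frac{2J_F}{T}-\ln N,\qquad D_c=-\ln\Big(\omega\tan\frac\omega2\Big).
$$

*Then $\Delta=O(1)$ if $\limsup D<D_c$, and $\liminf\Delta/N>0$ if $\liminf D>D_c$. If $D\to\infty$, then $\Delta$ equals the gap of the logical SKM up to $o(N)$.*

Equation (7) settles the logarithmic correction left open in Ref. [1] and changes the interpretation of its simulations. At any fixed $\alpha_F$, the ratio $T_{\rm SG}/J_F$ decays as $2/\ln N$ and has no positive limit. The logical critical temperature is reached only at $\alpha_F\simeq\frac12\ln N$. This quantity is about $1.6$ at $N=24$ and $2.0$ at $N=60$, so it is hard to distinguish from a constant at those sizes. Part (ii) gives the chain strength needed for a glass phase at a prescribed temperature, to within an additive $o(T)$.

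The logarithm is not a defect of the triangular layout. Consider any embedding whose chains are trees with bonds $J_F$, and in which each $J_{ij}$ is carried by one coupler. Let $d_i(j,k)$ be the distance in tree $i$ between the qubits carrying $J_{ij}$ and $J_{ik}$. Define the matrices $K_i=(\theta^{2d_i(j,k)})_{j,k\ne i}$.

**Theorem 2.** *If $r=T^{-2}\max_i\|K_i\|<1$, then*

$$
\Delta\le\frac{\beta^4}{2(1-r)} . \tag{8}
$$

*Suppose the hardware graph has degree at most $A$, and each ball of radius $s$ contains at most $A(1+s)^2$ qubits. Then $r\le2A^2T^{-2}e^{4J_F/T}$. Hence, for fixed $A$, $\beta$ and $\eta>0$, every such embedding has $\Delta=O(1)$ if $J_F\le(\frac14-\eta)T\ln N$.*

The main difficulty in Theorem 1 is that the covariance of Eq. (1) is not a convex function of the overlaps, so Guerra's bound [9] does not apply. The free energy of non-convex models with a fixed spin dimension has recently been characterized through infinite-dimensional Hamilton–Jacobi equations [10,11]. Such a characterization does not by itself evaluate the critical point or its exponent. In the regime $J_F\propto\sqrt N$, the effective spin dimension also diverges.

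We therefore bound $\Delta$ directly. The upper bound starts from a comparison with a convex model, as is done for deep Boltzmann machines [12]. It then uses W.-K. Chen's Gaussian convexity [13], which was applied to the critical SKM in Refs. [14,15], and the planted-model argument of El Alaoui and Krzakala [16]. The lower bound adapts Mourrat's contact-point method [10]. In place of full overlap synchronization it uses two low-order Ghirlanda–Guerra identities [17], which keeps the errors polynomially small as the number of overlaps grows.

These results concern classical equilibrium, with the transition defined through the free energy. They do not address annealing dynamics, a transverse field, or the finite-size scaling form of the Binder ratio. The constants in Eq. (5) are not optimized for present device sizes.

---

# Supplemental Material

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We write $\mu$ for the Gibbs measure of the decoupled chains and $\mu[\cdot]$ for its average. For two replicas, $\tau=\sigma\sigma'$ is the sitewise product.

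### Gaussian interpolation and the role of the coupling distribution

Let $H$ be a centered Gaussian field on configurations, with covariance $\Gamma(\sigma,\sigma')$ and constant variance $V$. For a nonzero finite measure $\nu$, define

$$\Delta_\nu(H)=V/2-\mathbb E\ln\nu[e^H].$$

We omit the subscript when $\nu=\mu$. For Gaussian couplings, the gap in Eq. (2) is $\Delta(H)$ with

$$
\Gamma=\frac1{2T^2}\sum_{i\ne j}\tau_{i,x_{ij}}\tau_{j,x_{ji}},\qquad V\le\frac{\beta^2N}2 .
$$

We use three facts.

First, for independent fields $H_0,H_1$, Gaussian integration by parts gives

$$
\Delta_\nu(H_1)-\Delta_\nu(H_0)=\frac12\int_0^1\mathbb E\langle\Gamma_1-\Gamma_0\rangle_t\,dt . \tag{S1}
$$

The bracket averages two replicas with weight $\nu\, e^{\sqrt tH_1+\sqrt{1-t}H_0}$.

Second, $\ln\nu[e^H]$ is a $\sqrt V$-Lipschitz function of a standard Gaussian vector. It is therefore sub-Gaussian with variance proxy $V$.

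Third, let $F$ be a convex function of a standard Gaussian vector with all exponential moments finite. Then $m\mapsto m^{-1}\ln\mathbb Ee^{mF}$, extended by $\mathbb EF$ at $m=0$, is convex [13, Theorem 1]. Take $F=\ln W$ with $W=\mu[e^{H-V/2}]$. The convex function equals $-\Delta(H)$ at $m=0$ and vanishes at $m=1$. Comparing this chord with the slope at $1$, and with the chord from $1$ to $2$, gives

$$
\Delta(H)\le\mathbb E[W\ln W],\qquad \Delta(H)\le\tfrac12\ln\mathbb EW^2 . \tag{S2}
$$

To pass to $\pm1$ couplings, use Lindeberg's method and replace the couplings one at a time. The fourth derivative of $\ln Z$ in $J_{ij}$ is $T^{-4}$ times the fourth cumulant of a $\pm1$ variable, so its modulus is at most $2T^{-4}$. The two laws share their first three moments. Each replacement thus changes $\mathbb E\ln Z$ by at most $T^{-4}/3$. Since also $|\ln\cosh x-x^2/2|\le x^4/12$, we obtain

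$$
|\Delta_{\pm1}-\Delta_{\rm Gauss}|\le\beta^4/4 . \tag{S3}
$$

At fixed $\theta$, the gap is nondecreasing in $\beta$. For Gaussian couplings this follows from Eq. (3). For $\pm1$ couplings, write

$$Z/\mathbb EZ=\mu\Big[\prod_{i<j}\big(1+\tanh(1/T)\,J_{ij}\sigma_{i,x_{ij}}\sigma_{j,x_{ji}}\big)\Big].$$

Averaging over independent random sign flips of the $J_{ij}$ reduces the factor $\tanh(1/T)$, so Jensen's inequality gives the claim. The last sentence of Theorem 1 therefore follows from the case $\varepsilon=1$.

### Spectrum of the chain kernel

The kernel $e^{-2\lambda|s-s'|}$ on $[0,1]$ is the Green function of $(4\lambda)^{-1}(4\lambda^2-\partial_s^2)$ with boundary conditions $f'(0)=2\lambda f(0)$ and $f'(1)=-2\lambda f(1)$. With $\omega$ as in Eq. (4),

$$f(s)=\cos\omega(s-\tfrac12)$$

is a positive eigenfunction. Its eigenvalue $4\lambda/(4\lambda^2+\omega^2)=\sin\omega/\omega$ is therefore the largest.

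The row integrals of the kernel are at most $\min(1,1/\lambda)$. Its total integral is $\lambda^{-1}[1-(1-e^{-2\lambda})/2\lambda]$. This is at least $1/(1+\lambda)$, because

$$
1-e^{-x}\le\frac{x}{1+x/2}\qquad(x\ge0). \tag{S4}
$$

With $\Lambda=1+\lambda$, we conclude that

$$
1/\Lambda\le\rho\le\min(1,1/\lambda)\le2/\Lambda . \tag{S5}
$$

We also need a discrete version. Suppose $|s_b-s|\le B/m$ for all $s\in(\frac{b-1}m,\frac bm]$ and $b=1,\dots,m$, and set $K_{bc}=e^{-2\lambda|s_b-s_c|}$. As a step function on $[0,1]^2$, $K$ lies within a factor $e^{\pm4B\lambda/m}$ of the continuous kernel. Both kernels are positive, so

$$
\|K\|\le m\rho\,e^{4B\lambda/m},\qquad \sum_cK_{bc}\le m\min(1,1/\lambda)\,e^{4B\lambda/m}. \tag{S6}
$$

Let $\phi_b\in(0,1]$ be the average of $f$ over the $b$-th interval. Then $|\phi|^2\le m\int f^2$ and $|\phi|^2\ge m(\int f)^2$. Consequently,

$$
\frac{\phi\cdot K\phi}{|\phi|^2}\ge m\rho\,e^{-4B\lambda/m},\qquad |\phi|^2\ge\frac{4m}{\pi^2}. \tag{S7}
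$$

### Response of a single chain to Gaussian fields

Fix sites $y_1<\dots<y_M$ on one chain with Gibbs measure $\mu_1$. Write $\sigma_b$ for the spin at $y_b$, and let $K_{bc}=\theta^{2|y_b-y_c|}$. This is the covariance matrix of the $\tau_b$, so it is positive semidefinite. For $h\in[0,\infty)^M$ and a standard Gaussian vector $z$, define

$$
\ell_h(z)=\mu_1\Big[e^{\sum_b(\sqrt{h_b}z_b\sigma_b-h_b/2)}\Big],\qquad \psi(h)=\mathbb E[\ell_h\ln\ell_h],\qquad g(h)=-\mathbb E\ln\ell_h .
$$

**Lemma 1.** *Let $u=Kh$.*

*(a) For all $h$, $\ \psi(h)\le\frac14\sum_bh_bu_b/(1+u_b/4)$.*

*(b) If $\max_bu_b\le\delta\le1/5$, then $g(h)\ge\frac14(1-5\delta)\,h\cdot Kh$.*

*Proof of (a).* This is an information-percolation type of estimate (compare Ref. [15]). The function $\ell_h$ is the density, relative to the standard Gaussian, of the law $P_h$ of the observations $\sqrt{h_b}\sigma_b^*+z_b$ with $\sigma^*\sim\mu_1$. Let $\langle\cdot\rangle$ be the posterior average and $q_b=\mathbb E\langle\sigma_b\rangle^2$. The standard Gaussian-channel identities [18] state that

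$$
\partial_{h_b}\psi=q_b/2,\qquad \partial_{h_c}q_b=\mathbb E\big(\langle\sigma_b\sigma_c\rangle-\langle\sigma_b\rangle\langle\sigma_c\rangle\big)^2 .
$$

The posterior is a ferromagnetic chain in external fields, hence a Markov chain in either direction. Given one spin, the conditional mean of the next is an affine function of it. For some effective field $v$, its slope is

$$\tfrac12\big[\tanh(J_F/T+v)+\tanh(J_F/T-v)\big]\in[0,\theta].$$

Slopes multiply along the chain. The posterior covariance of $\sigma_b$ and $\sigma_c$ is therefore between $0$ and $(1-\langle\sigma_b\rangle^2)\theta^{|y_b-y_c|}$.

It follows that $\partial_{h_c}q_b\le K_{bc}(1-q_b)$, and so $q_b(th)\le1-e^{-tu_b}$. By concavity,

$$
\psi(h)=\frac12\sum_bh_b\int_0^1q_b(th)\,dt\le\frac12\sum_bh_b(1-e^{-u_b/2}).
$$

Equation (S4) completes the proof.

*Proof of (b).* Now $\langle\cdot\rangle$ refers to the chain in the fields $\sqrt{h_b}z_b$, and $\partial_{h_b}g=\frac12\mathbb E\langle\sigma_b\rangle^2$. Magnetizations combine by the rule $x\oplus x'=(x+x')/(1+xx')$.

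Put $P=x^2x'^2$. Averaged over the sign of $x'$, the quantity $1-(x\oplus x')^2$ equals

$$(1-x^2)(1-x'^2)\,\frac{1+P}{(1-P)^2}.$$

Since $(1-x^2)(1-x'^2)\le(1-P)^2$, this exceeds $(1-x^2)(1-x'^2)$ by an amount between $0$ and $3P$. For independent symmetric $x,x'\in(-1,1)$ with second moments $a,a'$, we obtain

$$
a+a'-4aa'\le\mathbb E(x\oplus x')^2\le a+a'. \tag{S8}
$$

Let $x_b$ be the magnetization at $y_b$ when only the fields with index at most $b$ are present. With $\vartheta_b=\theta^{y_b-y_{b-1}}$ and $x_0=0$,

$$x_b=(\vartheta_bx_{b-1})\oplus\tanh(\sqrt{h_b}z_b).$$

Set $U_b=\sum_{c\le b}K_{bc}h_c$, so that $U_b=\vartheta_b^2U_{b-1}+h_b\le\delta$. From $x^2-\frac23x^4\le\tanh^2x\le x^2$ we have

$$h_b-2h_b^2\le\mathbb E\tanh^2(\sqrt{h_b}z_b)\le h_b.$$

Equation (S8) now gives, by induction,

$$(1-4\delta)U_b\le\mathbb Ex_b^2\le U_b.$$

Indeed, the new loss at step $b$ is at most $2h_b^2+4h_b\vartheta_b^2U_{b-1}\le4\delta h_b$.

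The magnetization induced at $y_b$ by the fields to its right obeys the same bounds, with $U_b'=u_b-U_b$ in place of $U_b$. One more use of Eq. (S8) gives

$$\mathbb E\langle\sigma_b\rangle^2\ge(1-4\delta)u_b-4U_bU_b'\ge(1-5\delta)u_b.$$

Integrating along $th$, $0\le t\le1$, proves (b). ∎

### Coarse graining of the embedded Hamiltonian

In this section and the next two, assume $\lambda\le N^{1/32}$ and $\varepsilon\le1$. Then $\beta^2\le2/\rho\le2\Lambda$. We may take $N$ large, since $\Delta\le\beta^2N/4$ and the constant $C$ in Eq. (5) covers bounded $N$. By Eq. (S3), we may also take the couplings to be Gaussian. Set

$$
M=\lfloor N^{1/16}\rfloor,\qquad n=\lfloor N/M\rfloor,\qquad \gamma=n/T^2\le\beta^2/M .
$$

Then $\Lambda\le CM^{1/2}$. By Eq. (S5), any error of order $\Lambda NM^{-1/2}$ in $\Delta$ is allowed in Eq. (5).

Divide the first $nM$ chains into groups $I_a=\{(a-1)n+1,\dots,an\}$, and put $y_b=\lceil bnL/N\rceil$. The matrix $K_{bc}=\theta^{2|y_b-y_c|}$ satisfies Eqs. (S6) and (S7) with $m=M$ and $B=2$. With independent standard Gaussians $g_{ij}$, define

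$$
H_{\rm blk}=\sqrt{\frac{\gamma}{2n}}\sum_{a,b=1}^M\ \sum_{i\in I_a,\,j\in I_b}g_{ij}\,\sigma_{i,y_b}\sigma_{j,y_a}.
$$

Its covariance is

$$
\Gamma_{\rm blk}=\frac{\gamma n}2\sum_{a,b}R_{ab}R_{ba},\qquad R_{ab}=\frac1n\sum_{i\in I_a}\tau_{i,y_b}.
$$

To compare the two models, let $k(\sigma)$ count the broken chain bonds. Under $\mu$ it is binomial with mean at most $N\lambda/2$. For any field of constant variance $V$ and any $\xi>0$, Jensen's inequality gives

$$
\xi\,\mathbb E\langle k\rangle\le\mathbb E\ln\mu[e^{\xi k+H}]-\mathbb E\ln\mu[e^H]\le\tfrac12N\lambda e^\xi+\tfrac12V . \tag{S9}
$$

Both $\Gamma$ and $\Gamma_{\rm blk}$ are sums over pairs $(i,j)$ with weight $1/(2T^2)$. At most $3MN$ pairs have $i=j$ or $\max(i,j)>nM$. For the other pairs, with $j\in I_b$, the values $\tau_{i,x_{ij}}$ and $\tau_{i,y_b}$ agree unless one replica has a broken bond between these two sites. Both sites lie within $nL/N+2$ of $jL/N$. A given broken bond therefore affects at most $Cn$ values of $j$, and

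$$
|\Gamma-\Gamma_{\rm blk}|\le C\beta^2\Big(M+\frac{k(\sigma)+k(\sigma')}M\Big).
$$

Equations (S1) and (S9), with $\xi=1$, give

$$
|\Delta-\Delta(H_{\rm blk})|\le C\Lambda\Big(M+\frac{N\Lambda}M\Big)\le C\Lambda NM^{-1/2}. \tag{S10}
$$

### Upper bound on the free-energy gap

On $n$ chains, let $R_b=n^{-1}\sum_i\tau_{i,y_b}$. Let $H_{\rm lay}$ be the Gaussian field with covariance $\frac{\gamma n}2\sum_bR_b^2$, which consists of one independent SKM at each position $y_b$. Its variance is $V\le\beta^2n/2$.

Place an independent copy of $H_{\rm lay}$ on each group $I_a$. Since $\sum_{a,b}R_{ab}R_{ba}\le\sum_{a,b}R_{ab}^2$, Eqs. (S1) and (S2) give

$$
\Delta(H_{\rm blk})\le M\Delta(H_{\rm lay})\le M\,\mathbb E[W\ln W],\qquad W=\mu[e^{H_{\rm lay}-V/2}].
$$

Tilting by $W$ shifts the Gaussian field by its covariance with an independent configuration $\sigma^*\sim\mu$. Hence

$$
\mathbb E[W\ln W]=\mathbb E\ln\sum_me^{X_m},\qquad X_m=\frac{\gamma n}2|m|^2+\ln\mu\big[\mathbf 1_{A_m}e^{H_{\rm lay}-V/2}\big].
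$$

Here $A_m=\{\sigma:R(\sigma,\sigma^*)=m\}$, and $m$ takes $e^{S}$ values, with $S=M\ln(n+1)$. By Gaussian concentration, conditionally on $\sigma^*$,

$$
\mathbb E_H\ln\sum_me^{X_m}\le\max_m\mathbb E_HX_m+S+\sqrt{2VS}. \tag{S11}
$$

Fix $m$ and put $h_b=\gamma|m_b|$. Apply Eq. (S1) with $\nu=\mathbf 1_{A_m}\mu$, $H_1=H_{\rm lay}$ and $H_0=\sum_{i,b}\sqrt{h_b}z_{ib}\sigma_{i,y_b}$. Completing the square shows that $\Gamma_1-\Gamma_0\ge-n|h|^2/(2\gamma)$. Next, use

$$
\mathbf 1_{A_m}\le\exp\Big(\gamma\sum_{i,b}m_b\sigma_{i,y_b}\sigma^*_{i,y_b}-\gamma n|m|^2\Big).
$$

The average over $\sigma$ now factorizes over chains. The terms in $n|h|^2/\gamma$ have total coefficient $\frac12+\frac14-1$, so

$$
\mathbb E_HX_m\le\sum_{i=1}^n\psi_m(\sigma_i^*)-\frac{n|h|^2}{4\gamma},
$$

where

$$
\psi_m(\sigma_i^*)=\mathbb E_z\ln\ell_h\Big(\big(z_b+\sqrt{h_b}\,{\rm sgn}(m_b)\,\sigma^*_{i,y_b}\big)_b\Big).
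$$

Jensen's inequality gives $|\psi_m|\le\sum_bh_b\le\beta^2$. By Hoeffding's inequality,

$$\mathbb E\max_m\sum_i\big(\psi_m(\sigma_i^*)-\mathbb E\psi_m\big)\le\beta^2\sqrt{2nS}.$$

The argument of $\ell_h$ has a law $P'$ obtained from $P_h$ by changing the signs of some coordinates. These sign changes preserve the standard Gaussian law $P_0$. In terms of relative entropies,

$$
\mathbb E\psi_m={\rm KL}(P'\|P_0)-{\rm KL}(P'\|P_h)\le{\rm KL}(P_h\|P_0)=\psi(h).
$$

Combining these estimates with Eq. (S11),

$$
\Delta(H_{\rm lay})\le n\sup_{h\ge0}\Big[\psi(h)-\frac{|h|^2}{4\gamma}\Big]+C\Lambda\sqrt{N\ln N}. \tag{S12}
$$

It remains to bound the supremum. Put $r_+=\gamma\|K\|$, $u=Kh$ and $\hat u_b=u_b/(1+u_b/4)$. We use Lemma 1(a), the inequality $h_b\hat u_b/4\le h_b^2/(8\gamma)+\gamma\hat u_b^2/8$, and $|h|\ge|u|/\|K\|$. They give

$$
\psi(h)-\frac{|h|^2}{4\gamma}\le\frac\gamma8\sum_b\Big(\hat u_b^2-\frac{u_b^2}{r_+^2}\Big).
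$$

A summand can be positive only if $u_b<4(r_+-1)$. It is then at most $u_b^2(1-r_+^{-2})\le32(r_+-1)^3$. The supremum in Eq. (S12) is therefore at most $4\beta^2(r_+-1)_+^3$.

By Eq. (S6), $r_+\le1+\varepsilon+CM^{-1/2}$. Multiply Eq. (S12) by $M$, and use $\beta^2\le2/\rho$ and Eq. (S10). This proves the upper bound in Eq. (5).

### Lower bound on the free-energy gap

Assume $0<\varepsilon\le1$. We add a Gaussian field to every block:

$$
H_{t,h}=\sqrt t\,H_{\rm blk}+\sum_{a,b}\sqrt{h_{ab}}\,X_{ab},\qquad X_{ab}=\sum_{i\in I_a}z_{ib}\,\sigma_{i,y_b}.
$$

Let $G(t,h)=\Delta(H_{t,h})/n$ and $q_{ab}=\mathbb E\langle R_{ab}\rangle\in[0,1]$. Then

$$
\partial_{h_{ab}}G=\frac{q_{ab}}2,\qquad \partial_tG=\frac\gamma4\sum_{a,b}\mathbb E\langle R_{ab}R_{ba}\rangle,\qquad G(0,h)=\sum_ag(h_{a\cdot}). \tag{S13}
$$

The next lemma takes the place of convexity. It shows that two overlaps are almost positively correlated once a field energy concentrates.

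**Lemma 2.** *Let $h_{ab}>0$ and $e_{ab}=(n\sqrt{h_{ab}})^{-1}\,\mathbb E\big\langle|X_{ab}-\mathbb E\langle X_{ab}\rangle|\big\rangle$. Then*

$$\mathbb E\langle R_{ab}R_{ba}\rangle\ge q_{ab}q_{ba}-3e_{ab}.$$

*Proof.* Write $R^{ll'}$ and $\tilde R^{ll'}$ for $R_{ab}$ and $R_{ba}$ evaluated on replicas $l,l'$. Let $F$ be a function of the first $k$ replicas with $|F|\le1$. Integrating by parts in both terms of $\mathbb E\langle X_{ab}(\sigma^1)F\rangle-\mathbb E\langle X_{ab}\rangle\mathbb E\langle F\rangle$ gives

$$
\Big|\mathbb E\Big\langle F\Big(\sum_{l=2}^kR^{1l}-kR^{1,k+1}\Big)\Big\rangle+q_{ab}\,\mathbb E\langle F\rangle\Big|\le e_{ab}.
$$

Put $P_2=\mathbb E\langle R^{12}\tilde R^{12}\rangle$, $P_3=\mathbb E\langle R^{12}\tilde R^{13}\rangle$ and $P_4=\mathbb E\langle R^{12}\tilde R^{34}\rangle$. The choices $(k,F)=(2,\tilde R^{12})$ and $(3,\tilde R^{23})$ show that

$$
e'=P_2-2P_3+q_{ab}q_{ba},\qquad e''=2P_3-3P_4+q_{ab}q_{ba}
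$$

both have modulus at most $e_{ab}$. On the other hand,

$$
P_2-2P_3+P_4=\frac1{n^2}\sum_{i\in I_a,\,j\in I_b}\mathbb E\big(\langle\sigma_{i,y_b}\sigma_{j,y_a}\rangle-\langle\sigma_{i,y_b}\rangle\langle\sigma_{j,y_a}\rangle\big)^2\ge0 .
$$

The left side equals $\frac13(P_2-q_{ab}q_{ba}+2e'-e'')$, which proves the lemma. ∎

*The comparison function.* Take $\phi$ from Eq. (S7), and set

$$
s_0=\frac{\varepsilon}{1000},\qquad p_{ab}=s_0\gamma\,\phi_a(K\phi)_b,\qquad w_{ab}=\gamma p_{ba},\qquad \Xi=\frac\gamma4\sum_{a,b}p_{ab}p_{ba},\qquad \zeta=M^{-2}.
$$

Equation (S6) and $\beta^2\le2\Lambda$ give $\gamma\sum_cK_{bc}\le5$. Hence $0<p_{ab}\le5s_0$.

Define $d_{ab}=(1-t)w_{ab}+4\zeta-h_{ab}$. We work on the region where $0\le t\le1$ and all $h_{ab}$ and $d_{ab}$ are positive. In this region they are all less than $1$, and $H_{t,h}$ has variance at most $C\Lambda N$. For a constant $C_0$ to be chosen, let

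$$
\Phi(t,h)=G(t,h)-t\,\Xi-\frac12\sum_{a,b}p_{ab}h_{ab}-\zeta\sum_{a,b}(\ln h_{ab}+\ln d_{ab})+C_0\Lambda t .
$$

The logarithms diverge at the lateral boundary, so $\Phi$ attains a minimum. We claim that it does so at $t=0$. Suppose instead that a minimizer has $t>0$. All quantities in the next three steps are evaluated there.

*Step 1: distance from the boundary.* Stationarity in $h_{ab}$ gives

$$
q_{ab}-p_{ab}=\frac{2\zeta}{h_{ab}}-\frac{2\zeta}{d_{ab}} .
$$

Since $h_{ab}+d_{ab}\ge4\zeta$, one of the two fractions is at most $1$. Their difference has modulus at most $1$, so both are at most $2$. Therefore

$$
h_{ab}\ge\zeta,\qquad d_{ab}\ge\zeta,\qquad (p_{ab}-q_{ab})_+\le\frac{2\zeta}{d_{ab}}. \tag{S14}
$$

*Step 2: concentration of the field energy.* Fix $a,b$ and write $X=X_{ab}$ and $\bar X=\mathbb E\langle X\rangle$. Increase $\sqrt{h_{ab}}$ by $\delta=M^{-4}$. Then $h_{ab}$ increases by $x=2\delta\sqrt{h_{ab}}+\delta^2\le3\delta\le\zeta/2$.

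On this interval, the second derivative of $\Phi-G$ in $h_{ab}$ is at most $5/\zeta$. Minimality of $\Phi$ thus implies that $G$ increases by at least $xq_{ab}/2-5x^2/(2\zeta)$.

Let $Y$ be the change in $\ln\mu[e^{H_{t,h}}]$, minus $\delta\bar X$. Equivalently, $Y=\ln\langle e^{\delta(X-\bar X)}\rangle$. Since $\bar X=n\sqrt{h_{ab}}(1-q_{ab})$,

$$
\mathbb EY\le n\Big[\frac{\delta^2}2(1-q_{ab})+\frac{5x^2}{2\zeta}\Big]\le\frac{Cn\delta^2}\zeta .
$$

Gaussian concentration of the two free energies gives $\mathbb E|Y-\mathbb EY|\le C\sqrt{\Lambda N}$. By Jensen's inequality,

$$\delta\langle(X-\bar X)_+\rangle\le\ln(1+e^Y)\le\ln2+Y_+.$$

Because $X-\bar X$ has mean zero, $\mathbb E\langle|X-\bar X|\rangle=2\,\mathbb E\langle(X-\bar X)_+\rangle$. Using $h_{ab}\ge\zeta$ and $N\ge M^{16}$, we conclude that

$$
e_{ab}\le\frac C{\sqrt\zeta}\Big(\frac\delta\zeta+\frac{\sqrt{\Lambda N}}{n\delta}\Big)\le\frac CM . \tag{S15}
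$$

The constant does not depend on $C_0$.

*Step 3: the time derivative.* For nonnegative numbers $q,q',p,p'$,

$$
qq'\ge\min(q,p)\min(q',p')\ge pp'-p'(p-q)_+-p\,(p'-q')_+ .
$$

Combining this with Eqs. (S13)–(S15) and Lemma 2,

$$
\partial_tG\ge\Xi-\frac\gamma2\sum_{a,b}p_{ba}(p_{ab}-q_{ab})_+-C\gamma M\ge\Xi-\zeta\sum_{a,b}\frac{w_{ab}}{d_{ab}}-C\Lambda .
$$

The time derivative of the logarithmic terms in $\Phi$ is $+\zeta\sum_{a,b}w_{ab}/d_{ab}$. Hence $\partial_t\Phi\ge(C_0-C)\Lambda$, which is positive for a suitable absolute constant $C_0$. Decreasing $t$ stays inside the region and lowers $\Phi$. This contradiction proves the claim.

*Step 4: the value at the minimum.* At $t=0$, for every $a$ and $b$,

$$
\sum_cK_{bc}h_{ac}\le\delta_0:=25s_0+4/M.
$$

Write $p_{a\cdot}=Kv_a$ with $v_a=s_0\gamma\phi_a\phi$. The logarithmic terms in $\Phi$ are nonnegative. Lemma 1(b) and completing the square give

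$$
\min\Phi\ge-\frac{\sum_av_a\cdot Kv_a}{4(1-5\delta_0)} .
$$

At the point $t=1$, $h_{ab}=2\zeta$, Eq. (S13) and $\zeta M^2=1$ give

$$\Phi\le G(1,0)-\Xi+C(\Lambda+\ln M).$$

Put $r_-=\gamma\,\phi\cdot K\phi/|\phi|^2$. Direct substitution gives

$$
\sum_av_a\cdot Kv_a=\gamma s_0^2r_-|\phi|^4,\qquad \Xi=\tfrac14\gamma s_0^2r_-^2|\phi|^4 .
$$

Therefore

$$
G(1,0)\ge\frac{\gamma s_0^2r_-|\phi|^4}4\Big(r_--\frac1{1-5\delta_0}\Big)-C(\Lambda+\ln M).
$$

By Eq. (S7), $r_-\ge1+\varepsilon-CM^{-1/2}$. Also $(1-5\delta_0)^{-1}\le1+\varepsilon/4+40/M$. The bracket is thus at least $3\varepsilon/4-CM^{-1/2}$. Its prefactor lies between $c\varepsilon^2M/\rho$ and $CM/\rho$, again by Eq. (S7). Hence

$$
\Delta(H_{\rm blk})=nG(1,0)\ge\frac N\rho\big(c\varepsilon^3-CM^{-1/2}\big).
$$

Together with Eq. (S10), this completes the proof of Theorem 1. ∎

### Embeddings with tree-shaped chains

Take Gaussian couplings, and let $\tau_{ij}$ be the value of $\tau$ at the qubit of chain $i$ that carries $J_{ij}$. For $W=Z/\mathbb EZ$,

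$$
\mathbb EW^2=\mu^{\otimes2}\Big[\exp\Big(T^{-2}\sum_{i<j}\tau_{ij}\tau_{ji}\Big)\Big].
$$

On each tree, $\tau$ is a zero-field Ising model with bond correlation $\theta^2$. Products of an odd number of spins have mean zero.

For an even number of spins, with repetitions allowed, choose a pairing of minimal total distance. Its paths are edge-disjoint, so the mean of the product equals the product of the pair correlations. This is one term of Wick's formula, and all the other terms are nonnegative. Every moment of the $\tau_{ij}$ is therefore at most the corresponding moment of a centered Gaussian vector with covariance $\mathcal K=\bigoplus_iK_i$. This is the tree case of Newman's Gaussian inequality [19].

Let $\Pi$ be the permutation matrix exchanging $(i,j)$ and $(j,i)$, and put $\mathcal B=T^{-2}\mathcal K^{1/2}\Pi\mathcal K^{1/2}$. Then $\|\mathcal B\|\le r<1$. The expansion of the exponential has nonnegative coefficients, so

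$$\mathbb EW^2\le\det(1-\mathcal B)^{-1/2}.$$

Different chains are independent, which gives ${\rm tr}\,\mathcal B=0$ and ${\rm tr}\,\mathcal B^2=N(N-1)/T^4\le\beta^4$. By Eq. (S2),

$$
\Delta\le\frac14\sum_{k\ge2}\frac{{\rm tr}\,\mathcal B^k}k\le\frac{\beta^4}{8(1-r)} .
$$

Adding the error in Eq. (S3) proves Eq. (8) for both coupling laws.

For the geometric statement, distances within a tree are at least distances in the hardware graph, and each qubit carries at most $A$ couplers. Each row sum of $K_i$ is thus at most

$$
A^2(1-\theta^2)\sum_{s\ge0}(1+s)^2\theta^{2s}\le\frac{2A^2}{(1-\theta^2)^2}\le2A^2e^{4J_F/T}.
$$

If $T=\sqrt N/\beta$ and $J_F\le(\frac14-\eta)T\ln N$, then $r=O(N^{-4\eta})$. This proves Theorem 2. ∎

### Asymptotics of the critical line

We use two observations. First,

$$
\lambda=2L\,{\rm artanh}\big(e^{-2J_F/T}\big)\ge\tfrac12Ne^{-2J_F/T},
$$

and the two sides are asymptotically equal when $N$ and $J_F/T$ tend to infinity. Since $\lambda$ increases with $T$ and $\rho$ decreases with $\lambda$, the parameter $\varepsilon$ is strictly decreasing in $T$. It runs from $+\infty$ to $-1$, so Eq. (6) has exactly one solution.

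Second, in the triangular embedding each $K_i$ is a principal submatrix of a matrix covered by Eq. (S6), with $m=N$ and $B=9$. Hence

$$
r\le(1+\varepsilon)\,e^{36\lambda/N}. \tag{S16}
$$

*Proof of part (i) of the Corollary.* Let $T_*=\min\{\sqrt N,2J_F/\ln N\}$.

At $T=(1-\eta)T_*$, we have $\lambda\to0$ and $\beta^2\ge(1-\eta)^{-2}$. Thus $\varepsilon>0$ for large $N$.

At $T=(1+\eta)T_*$, there are two cases. If $T_*=\sqrt N$, then $\beta<1$ and $\varepsilon<0$. Otherwise $\lambda\ge\frac12N^{\eta/(1+\eta)}$ while $\beta^2=O(\ln^2N)$, and Eq. (S5) again gives $\varepsilon<0$. This proves Eq. (7).

At $T_{\rm SG}$ we therefore have $\lambda\le1/\rho=\beta^2=O(\ln^2N)$. For $T\le(1-\eta)T_{\rm SG}$, the parameter $\lambda$ is smaller and $\varepsilon\ge\eta$, so Theorem 1 gives $\Delta\ge c_\eta N$.

The norms $\|K_i\|$ decrease with $T$. For $T\ge(1+\eta)T_{\rm SG}$, Eq. (S16) applied at $T_{\rm SG}$ thus gives $r\le(1+o(1))(1+\eta)^{-2}$. Theorem 2 then gives $\Delta=O(\beta^4)=O(\ln^4N)$.

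*Proof of part (ii).* At constant $D$ we have $\lambda\to e^{-D}/2$, so by Eq. (4) the limit of $\varepsilon$ has the sign of $D-D_c$. At fixed $T$, both $r$ and $\varepsilon$ increase with $J_F$, and $\lambda$ decreases. The first assertion follows from Eq. (S16) and Theorem 2, and the second from Theorem 1.

If $D\to\infty$, then $\lambda\to0$. Compare Eq. (1) with the logical SKM built on the spins $\sigma_{i,1}$, which are independent and uniform under $\mu$. The covariances differ by at most $2\beta^2[k(\sigma)+k(\sigma')]$. Equations (S1) and (S9) with $\xi=\ln(1/\lambda)$, together with Eq. (S3), give

$$
|\Delta-\Delta_{\rm SKM}|\le\frac{C\beta^2(1+\beta^2)\,N}{\ln(1/\lambda)}+\frac{\beta^4}2=o(N).\qquad∎
$$
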